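\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}

\begin{document}

\title[Invariant symplectic forms of Anosov diffeomorphisms]{How many
symplectic forms can an Anosov diffeomorphism preserve?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gogolev and Rodriguez Hertz have conjectured that an Anosov diffeomorphism
preserves at most one symplectic form in each cohomology class, and they
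have verified this near the symplectic hyperbolic automorphisms of the
$4$-torus. We prove the H\"older version of their conjecture near every
hyperbolic toral automorphism, in all dimensions. We also show that a
symplectic $C^1$-conjugacy between Anosov symplectomorphisms is always
smooth, with no pinching hypothesis. It follows that near any hyperbolic
toral automorphism, a $C^{1+\theta}$-conjugacy between symplectomorphisms is
smooth as soon as it respects the symplectic cohomology classes.
\end{abstract}

\maketitle

\section{Introduction}
If a diffeomorphism preserves two cohomologous symplectic forms, their
difference is an exact invariant $2$-form. Gogolev and Rodriguez
Hertz~\cite{grh26} call a symplectomorphism of a closed manifold
\emph{symplecto-rigid} if it has no continuous exact invariant $2$-form other
than zero, and \emph{$C^{\theta}$-symplecto-rigid} if it has none that is
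H\"older continuous with exponent~$\theta$. They conjecture that all Anosov
symplectomorphisms are symplecto-rigid~\cite[Conjecture~1.1]{grh26}.

For automorphisms of nilmanifolds this is due to Fang, see
\cite[Section~1.1]{grh26}. In \cite{grh26} the conjecture is proved for a
residual set of Anosov symplectomorphisms, and for all those $C^1$-close to a
hyperbolic automorphism of~$\T^4$; the latter result is established first
for H\"older forms and then for continuous ones. The corresponding question
for geodesic flows with $C^1$ Anosov splitting had been answered by
Hamenst\"adt~\cite{hame95}.

Our first theorem settles the local problem for H\"older forms on tori of any
dimension. Nothing is assumed about the irreducibility of the automorphism,
the multiplicities of its eigenvalues, or its Jordan blocks. The symplectic
form itself turns out to be dispensable. Throughout, `smooth'
means~$C^{\infty}$, and continuous forms are differentiated in the sense of
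currents.

\begin{thm}
\label{thm:forms}
Let $L$ be a hyperbolic automorphism of~$\T^d$, and let $\theta\in(0,1)$.
There is a $C^1$-neighbourhood $\UU$ of $L$ such that no smooth diffeomorphism
$f\in\UU$ preserves a nonzero exact $2$-form of class~$C^{\theta}$.
In particular, all symplectomorphisms in $\UU$ are
$C^{\theta}$-symplecto-rigid.
\end{thm}

Symplecto-rigidity was introduced because it forces a differentiable conjugacy
to be symplectic. Such a conjugacy is shown in \cite[Corollary~1.7]{grh26} to
be smooth when the symplectomorphisms are $2$-pinched. That condition makes
the stable and unstable bundles differentiable, so that one can work with
the Kanai connection. Our second theorem removes it.

\begin{thm}
\label{thm:smooth}
Let $f_i$ be a smooth Anosov symplectomorphism of a closed symplectic manifold
$(M_i,\omega_i)$, $i=0,1$. Any $C^1$-diffeomorphism $\phi\co M_0\to M_1$ with
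$\phi\circ f_0=f_1\circ\phi$ and $\phi^*\omega_1=\omega_0$ is smooth.
\end{thm}

The two theorems combine as follows.

\begin{cor}
\label{cor:local}
Let $L$, $\theta$ and $\UU$ be as in Theorem~\ref{thm:forms}. Let $f_0\in\UU$
and $f_1$ be smooth diffeomorphisms of $\T^d$ preserving smooth symplectic
forms $\omega_0$ and~$\omega_1$, respectively. If $\phi$ is a
$C^{1+\theta}$-diffeomorphism with $\phi\circ f_0=f_1\circ\phi$ and
$\phi^*[\omega_1]=[\omega_0]$, then $\phi$ is a smooth symplectomorphism.
\end{cor}

\begin{proof}
The form $\phi^*\omega_1-\omega_0$ is exact, $f_0$-invariant and of
class~$C^{\theta}$, so it vanishes. Being $C^1$-conjugate to~$f_0$, the map
$f_1$ is Anosov, and Theorem~\ref{thm:smooth} applies.
\end{proof}

\begin{rem}
Here the symplectic forms cannot be replaced by volume forms. For any~$k$,
de la Llave~\cite{llav92} has found volume-preserving perturbations of a
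suitable automorphism $L$ of $\T^4$ whose conjugacy to $L$ is of class~$C^k$,
but not smooth.
\end{rem}

Theorem~\ref{thm:forms} falls short of the full conjecture in two respects:
it is local, and it does not cover forms that are merely continuous.

In Section~\ref{section:perturb} we collect some standard facts about
perturbations of~$L$. An invariant $2$-form $\eta$ assigns an area to each
quadrilateral with sides in stable and unstable leaves, and in
Section~\ref{section:area} we find that the directions invisible to this area
make up a linear subspace of~$\R^d$. In the weakest visible direction the area
is differentiable (Section~\ref{section:weak}). This allows us to regard a
power of $\eta$ as a volume form on a space of Euclidean growth, where
Stokes's theorem rules out exactness (Section~\ref{section:volume}).

Theorem~\ref{thm:smooth} is a consequence of a regularity statement about
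Lagrangian foliations that involves no dynamics. This is proved in
Section~\ref{section:journe}, which can be read independently. Two further
applications are given in Section~\ref{section:conj}.

\section{Perturbations of a toral automorphism}
\label{section:perturb}
For $\chi\in\R$, let $V_{\chi}\subset\R^d$ be the sum of the real generalised
eigenspaces of $L$ for the eigenvalues of modulus~$\rme^{\chi}$. We call $\chi$
an \emph{exponent} if $V_{\chi}\neq 0$. For $I\subset\R$ we set
$V_I=\bigoplus_{\chi\in I}V_{\chi}$, with abbreviations such as
$V_{\geq a}=V_{[a,\infty)}$, $V^u=V_{>0}$ and $V^s=V_{<0}$. The same
conventions apply to the bundles and foliations below. Let $\gamma$ be the
least distance between two distinct elements of the set consisting of~$0$, the
exponents, and their negatives.

A diffeomorphism $f$ of $\T^d$ close to $L$ will be identified with its
lift to $\R^d$ close to~$L$. There is a $\theta_0\in(0,1)$, depending only
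on~$L$, with the following property. For any sufficiently small $\eps>0$ one
can find a Euclidean norm, making the $V_{\chi}$ orthogonal, and a
$C^1$-neighbourhood $\UU_{\eps}$ of $L$ such that every smooth
$f\in\UU_{\eps}$ satisfies (F1) to (F3).

\begin{itemize}
\item[(F1)] There is a $Df$-invariant splitting
$T\T^d=\bigoplus E_{\chi}$ of class~$C^{\theta_0}$, with $E_{\chi}$ everywhere
$\eps$-close to~$V_{\chi}$, and
\[ |Df^nv|\leq\rme^{\chi n+\eps|n|}\,|v|
\;\;\;\text{for $v\in E_{\chi}$, $n\in\Z$.}\]
\item[(F2)] For any interval~$I$, the bundle $E_I$ is tangent to a continuous
$f$-invariant foliation $W_I$ of~$\R^d$, whose leaves are graphs of $C^1$-maps
$V_I\to V_I^{\perp}$ of slope at most~$\eps$. We have
$W_{I\cap J}(x)=W_I(x)\cap W_J(x)$, and for $n\geq 0$,
\begin{align*}
|f^ny-f^nx|       &\leq\rme^{(a+\eps)n}\,|y-x|  &&\text{if $y\in W_{\leq a}(x)$,}\\
|f^{-n}y-f^{-n}x| &\leq\rme^{-(a-\eps)n}\,|y-x| &&\text{if $y\in W_{\geq a}(x)$.}
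\end{align*}
\item[(F3)] There is a homeomorphism $h$ of~$\R^d$, with $h-\mathrm{id}$
periodic under~$\Z^d$, such that $h\circ f=L\circ h$. If $0\in I$, then
$h(W_I(x))=h(x)+V_I$.
\end{itemize}

For (F1) see~\cite[Chapter~2]{pesi04}. Property (F2) comes from the
Hadamard--Perron theorem \cite[Theorem~6.2.8]{kaha95}, applied on all
of~$\R^d$. That theorem also says that for $a$ at distance at least $2\eps$
from the exponents, $W_{\leq a}(x)$ is the set of those $y$ for which
$\rme^{-an}|f^ny-f^nx|$ stays bounded as $n\to\infty$. When $a>0$, this
condition is insensitive to bounded errors, and so it is respected by the
conjugacy $h$ provided by structural stability. The same holds for~$f^{-1}$,
and this gives~(F3).

We write $\pr_{\chi}$ for the projection onto $E_{\chi}$ along the other
summands. Observe that a leaf of $W_{\geq a}$ and a leaf of $W_{<a}$, being
graphs of small slope over complementary subspaces, meet in exactly one
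point; likewise for $W_{\leq a}$ and~$W_{>a}$.

In proving Theorem~\ref{thm:forms} we may assume $\theta\leq\theta_0$. We fix
$\eps$ with
\begin{equation}
\label{eqn:eps}
10\,d\,\eps<\theta\gamma
\end{equation}
and take $\UU=\UU_{\eps}$. If $\eta$ is a continuous $2$-form invariant under
$f\in\UU$, then $\eta(v,w)=\eta(Df^nv,Df^nw)$ for all $n\in\Z$, and (F1)
yields
\begin{equation}
\label{eqn:blocks}
\eta(E_{\chi},E_{\chi'})=0\;\;\;\text{unless}\;\;\;\chi+\chi'=0.
\end{equation}

\begin{ex}
Suppose $f$ preserves a symplectic form $\omega$ on $\T^{2n}$, and $\eta$ is
exact. By transitivity, $(\omega+t\eta)^n$ is a constant multiple
of~$\omega^n$, and integration shows the constant to be~$1$. Hence
the endomorphism $\omega^{-1}\eta$ is nilpotent; this is the starting point
of the argument in~\cite{grh26}. If all the $E_{\chi}$ are lines, then
(\ref{eqn:blocks}) makes this endomorphism diagonal, so $\eta=0$.

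In general, nilpotency is not enough. For $A\in\mathrm{SL}(2,\Z)$ hyperbolic,
$A\times A$ preserves both
$\omega=\rmd x_1\wedge\rmd y_2+\rmd y_1\wedge\rmd x_2$ and
$\eta=\rmd x_1\wedge\rmd x_2$, and $\omega^{-1}\eta$ is nilpotent.
Exactness has to be used in a different way.
\end{ex}

\section{The area of a quadrilateral}
\label{section:area}
From now until the end of Section~\ref{section:volume}, we fix a smooth
$f\in\UU$ and an exact $f$-invariant $2$-form $\eta$ of class~$C^{\theta}$.
By Hodge theory and the Schauder estimates, $\eta=\rmd\tau$ for a $1$-form
$\tau$ of class $C^1$ on~$\T^d$. Both forms are lifted to~$\R^d$. On
approximating $\tau$ by smooth forms in the $C^1$-topology, one sees that
Stokes's theorem holds for $\eta^m=\rmd(\tau\wedge\eta^{m-1})$ on chains of
class~$C^1$.

We transport the translations of $\R^d$ by $h$ and write
\[ x*v:=h^{-1}\bigl(h(x)+v\bigr).\]

\begin{defn}
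For $x\in\R^d$, $u\in V^u$ and $s\in V^s$, join the points
\[ x,\;\; x*u,\;\; x*(u+s),\;\; x*s,\;\; x\]
in this order by $C^1$-paths lying alternately in leaves of $W^u$ and~$W^s$.
The \emph{area} $A(x;u,s)$ is the integral of $\tau$ over this loop.
\end{defn}

The choice of paths is immaterial, since the leaves are simply connected and
$\eta$ vanishes on them. The function $A$ is the analogue of the temporal
distance function of a contact Anosov flow, cf.~\cite{feor87,hame95}. It is
continuous, $\Z^d$-periodic in~$x$, and additive in the sense that
\begin{equation}
\label{eqn:add}
\begin{split}
A(x;u+u',s) &= A(x;u,s)+A(x*u;u',s),\\
A(x;u,s+s') &= A(x;u,s)+A(x*s;u,s').
\end{split}
\end{equation}
Since $A$ is the integral of $\eta$ over a disc spanning the loop, we also have
\begin{equation}
\label{eqn:inv}
A(fx;Lu,Ls)=A(x;u,s).
\end{equation}

\begin{lem}
\label{lem:small}
If $y=x*u$ and $z=x*s$ lie within distance $r\leq 1$ of~$x$, then
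\[ A(x;u,s)=\eta_x(y-x,z-x)+O(r^{2+\theta}),\]
uniformly in~$x$.
\end{lem}

\begin{proof}
By (F2), the fourth vertex lies within distance $O(r)$ of~$x$, and the sides
may be chosen of length $O(r)$. Within that distance, the tangent spaces of
the leaves make an angle $O(r^{\theta})$ with $E^u(x)$ and $E^s(x)$,
respectively. So the loop can be chosen $O(r^{1+\theta})$-close to the
boundary of the parallelogram spanned at $x$ by $y-x$ and $z-x$. The linear
homotopy between the two loops has area $O(r^{2+\theta})$, and on the
parallelogram we have $\eta=\eta_x+O(r^{\theta})$.
\end{proof}

The directions that the area does not see are
\begin{align*}
F^u&:=\{u\in V^u\co A(x;u,s)=0\;\text{for all $x,s$}\},\\
F^s&:=\{s\in V^s\co A(x;u,s)=0\;\text{for all $x,u$}\}.
\end{align*}
By~(\ref{eqn:add}), the value $A(x;u,s)$ does not change when an element of
$F^u$ is added to~$u$, or one of $F^s$ to~$s$.

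\begin{lem}
\label{lem:F}
The sets $F^u$ and $F^s$ are $L$-invariant linear subspaces. If $A(x;u,s)=0$
for one $x$ and all~$u$, then $s\in F^s$; similarly with the roles of $u$ and
$s$ exchanged.
\end{lem}

\begin{proof}
By (\ref{eqn:add}) and~(\ref{eqn:inv}), the set $F^s$ is a closed subgroup of
$V^s$ with $LF^s=F^s$. Its identity component $F_0$ is a linear subspace. On
the discrete subgroup $F^s/F_0$ of $V^s/F_0$, the map $L$ acts bijectively, and
all its forward orbits tend to zero. Hence $F^s=F_0$.

If $A(x;\,\cdot\,,s)=0$, then $A(x*u';\,\cdot\,,s)=0$ for all $u'\in V^u$
by~(\ref{eqn:add}). As $V^u$ has dense image in~$\T^d$, this implies
$s\in F^s$. The argument for $F^u$ is symmetric.
\end{proof}

\section{The weakest visible direction}
\label{section:weak}
Assume, with a view to a contradiction, that $\eta\neq 0$. Then $A\neq 0$ by
(\ref{eqn:blocks}) and Lemma~\ref{lem:small}, so $F:=F^u\oplus F^s$ is a
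proper subspace of~$\R^d$. From here on, $\chi$ denotes the smallest positive
number such that
\[ V^c:=V_{[-\chi,\chi]}\not\subset F.\]
We do not yet know that both $\chi$ and $-\chi$ are exponents, and nothing
below requires this. The leaves of $W^c:=W_{[-\chi,\chi]}$ will be called
\emph{central}.

We have $V_{(-\chi,\chi)}\subset F$. By~(F3), the area in
Lemma~\ref{lem:small} therefore vanishes if $y\in W_{[0,\chi)}(x)$ or
$z\in W_{(-\chi,0]}(x)$. Letting $r$ tend to zero, we find
\begin{equation}
\label{eqn:kernel}
E_{(-\chi,\chi)}\subset\ker\eta.
\end{equation}

\begin{lem}
\label{lem:rank}
The restriction of $\eta$ to $E_{\chi}\oplus E_{-\chi}$ has constant rank.
\end{lem}

\begin{proof}
Let $2m$ be the maximal rank, and $N(x)$ the norm at $x$ of the $m$th exterior
power of this restriction. The function $N$ is of class~$C^{\theta}$, its zero
set is $f$-invariant, and $N(y)\leq C\rme^{2m\eps n}N(f^ny)$ for $n\geq 0$
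by~(F1). If $N(x)=0$ and $y\in W^s(x)$, then
\[ N(y)\leq C\rme^{d\eps n}\,|f^ny-f^nx|^{\theta}\leq
C\rme^{(d\eps-\theta(\gamma-\eps))n}\,|y-x|^{\theta}.\]
By~(\ref{eqn:eps}), this tends to zero. Stable leaves are dense in~$\T^d$, so
$N$ would vanish identically, contrary to the choice of~$m$.
\end{proof}

We write $2m$ for this rank. The stable and unstable holonomies of $f$ are
in general only H\"older continuous. Nevertheless, the area can be
differentiated along central leaves.

\begin{prop}
\label{prop:diff}
There are vectors $e(x,u)\in E_{\chi}(x)$, depending continuously on
$(x,u)\in\T^d\times V^u$, with the following properties.
\begin{itemize}
\item[(i)] We have $e(x,0)=0$, and the $e(x,u)$, $u\in V^u$, span
$E_{\chi}(x)$.
\item[(ii)] For $w\in W^c(x)$, let $s$ be the $V^s$-component of $h(w)-h(x)$.
Then, for fixed $x$ and~$u$,
\[ A(x;u,s)=\eta_x\bigl(e(x,u),w-x\bigr)+o(|w-x|)
\;\;\;\text{as $w\to x$.}\]
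\end{itemize}
\end{prop}

\begin{proof}
Let $y$ be the intersection point of $W_{\geq\chi}(x)$ and $W_{<\chi}(x*u)$.
By~(F3), we have $y=x*u'$ with $u'-u\in V_{(0,\chi)}\subset F^u$. Write
$x_n=f^{-n}x$, and similarly for other points. Then
$|y_n-x_n|\leq\rme^{-(\chi-\eps)n}|y-x|$. Regarding $y_n-x_n$ as a tangent
vector at~$x_n$, we set
\[ e_n:=Df^n\,\pr_{\chi}(y_n-x_n)\in E_{\chi}(x).\]
Taylor's formula gives
$y_{n+1}-x_{n+1}=Df^{-1}(y_n-x_n)+O(|y_n-x_n|^2)$, whence
\[ |e_{n+1}-e_n|\leq C\rme^{-(\chi-3\eps)n}\,|y-x|^2.\]
Thus, the $e_n$ converge locally uniformly to a limit
\[ e(x,u)=\pr_{\chi}(y-x)+O(|y-x|^2).\]
Every point $y\in W_{\geq\chi}(x)$ arises from some~$u$, and (i) follows.

For (ii), let $z$ be the intersection point of $W_{\leq-\chi}(x)$ and
$W_{>-\chi}(w)$. Since $w\in W_{\geq-\chi}(x)$, this point lies in
$W_{-\chi}(x)$. By~(F3) again, $z=x*s'$ with
$s'-s\in V_{(-\chi,0)}\subset F^s$. Hence
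\[ A(x;u,s)=A(x;u',s').\]
Both $t:=|z-x|$ and $|w-z|$ are $O(|w-x|)$. The chord from $z$ to $w$ belongs
to a leaf tangent to the continuous bundle $E_{>-\chi}$, so
\begin{equation}
\label{eqn:v0}
\pr_{-\chi}(z-x)=\pr_{-\chi}(w-x)+o(|w-x|).
\end{equation}

If $t=0$, the area vanishes, and (ii) follows from (\ref{eqn:blocks})
and~(\ref{eqn:v0}). Otherwise we iterate backwards until both sides of the
quadrilateral are short. Choose $n$ with
$t\leq\rme^{-2\chi n}<\rme^{2\chi}\,t$, and put $r=\rme^{-(\chi-\eps)n}$. As
$|z_j-x_j|\leq\rme^{(\chi+\eps)j}\,t$ for all $j\geq 0$, both $y_n$ and $z_n$
lie within distance $O(r)$ of~$x_n$. The vectors $v_j:=\pr_{-\chi}(z_j-x_j)$
satisfy $v_{j+1}=Df^{-1}v_j+O(|z_j-x_j|^2)$, and therefore
\[ |v_n-Df^{-n}v_0|\leq
C\sum_{j=0}^{n-1}\rme^{(\chi+\eps)(n-j)}\,\rme^{2(\chi+\eps)j}\,t^2=O(r^2).\]
Moreover, $z_n-x_n=v_n+O(r^{1+\theta})$, because $z_n\in W_{-\chi}(x_n)$ and
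$E_{-\chi}$ is of class~$C^{\theta}$. With~(\ref{eqn:inv}),
Lemma~\ref{lem:small} and (\ref{eqn:blocks}) we obtain
\begin{align*}
A(x;u',s') &= \eta_{x_n}\bigl(y_n-x_n,Df^{-n}v_0\bigr)+O(r^{2+\theta})\\
           &= \eta_x(e_n,v_0)+O(r^{2+\theta}).
\end{align*}
Condition (\ref{eqn:eps}) guarantees $(2+\theta)(\chi-\eps)>2\chi$, so the
error term is $o(t)$. Since $e_n\to e(x,u)$ as $t\to 0$, the claim follows
from (\ref{eqn:blocks}) and~(\ref{eqn:v0}).
\end{proof}

\section{Volume growth}
\label{section:volume}
Fix a point $x\in\R^d$ and its central leaf $W=W^c(x)$. For $w\in W$ write
\[ h(w)-h(x)=u(w)+s(w)\in V^u\oplus V^s.\]
By~(F3), this defines a homeomorphism $W\to V^c$. Composing it with the
quotient map, we get a continuous open surjection with connected fibres,
\[ \pi\co W\longrightarrow Q:=V^c/(F\cap V^c).\]
The vector space $Q$ is nonzero by the choice of~$\chi$. We are going to use
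areas as coordinates on~$Q$. The idea of building charts from such functions
goes back to Feldman and Ornstein~\cite{feor87}; it has been developed
systematically in the matching function technique of~\cite{grh22}.

\begin{prop}
\label{prop:quotient}
We have $\dim Q=2m$; in particular, $m\geq 1$. The topological space $Q$
carries a $C^1$-structure for which $\pi$ is a submersion, and a continuous,
nowhere vanishing $2m$-form $\nu$ with $\pi^*\nu=\eta^m|_W$.
\end{prop}

\begin{proof}
For $u\in V^u$ and $s\in V^s$, define functions on $W$ by
\[ q_u(w):=A\bigl(x;u,s(w)\bigr)\;\;\;\text{and}\;\;\;
   p_s(w):=A\bigl(x;u(w),s\bigr).\]
With $s':=s(w')-s(w)$, the identities (\ref{eqn:add}) give
\begin{align*}
q_u(w')-q_u(w) &= A\bigl(x*s(w);u,s'\bigr)\\
               &= A\bigl(w;u-u(w),s'\bigr)-A\bigl(w;-u(w),s'\bigr).
\end{align*}
The first line, its counterpart for~$p_s$, and Lemma~\ref{lem:F} show that
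$\pi(w)=\pi(w')$ if and only if all the $p_s$ and $q_u$ agree at $w$ and~$w'$.
The second line and Proposition~\ref{prop:diff} show that $q_u$ is of
class~$C^1$, with
\begin{equation}
\label{eqn:dq}
\rmd_wq_u=\eta_w\bigl(e(w,u-u(w))-e(w,-u(w)),\,\cdot\,\bigr)\big|_{T_wW}.
\end{equation}
By part (i) of that proposition, these differentials span the $m$-dimensional
space of all $\eta_w(e,\,\cdot\,)|_{T_wW}$ with $e\in E_{\chi}(w)$. Replacing
$f$ by~$f^{-1}$, we get the same statement for the $p_s$ and $E_{-\chi}(w)$.
In view of~(\ref{eqn:kernel}), the common kernel of all these differentials is
the kernel of $\eta|_{T_wW}$. It has codimension $2m$ at every point.

Near any point of $W$ we can therefore select $m$ functions of either kind
that form a submersion $(p,q)\co U\to\R^{2m}$, where $U$ is a coordinate box on
which $(p,q)$ has connected fibres. All the other $p_s$ and $q_u$ are constant
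along these fibres, so the fibres coincide with those of~$\pi|_U$. Both maps
being continuous and open, $(p,q)$ induces a homeomorphism of $\pi(U)$ onto an
open subset of~$\R^{2m}$. Hence $\dim Q=2m$. Every $p_s$ and $q_u$ is a
$C^1$-function in this chart, so any two such charts are $C^1$-compatible.

On $U$ we have $\eta^m=\rho\,\rmd p_1\wedge\ldots\wedge\rmd q_m$ with a
continuous function $\rho$ without zeros. Apply Stokes's theorem to the
product of a small cube in $\R^{2m}$ with a segment in the fibre direction. The
lateral faces contribute nothing, so $\rho$ has the same integral over the two
ends. Thus $\rho$ is constant along the fibres in~$U$. Since the fibres of
$\pi$ are connected, $\eta^m$ descends to~$Q$.
\end{proof}

This $C^1$-structure need not be the linear one. Still, we can compare the
measure $|\nu|$ with a norm on the vector space~$Q$. Let
$\Phi_w\co V^c\to W^c(w)$ be the parametrisation of a central leaf as a graph,
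normalised by $\Phi_w(0)=w$. Its differential is uniformly bounded and depends
continuously on $(w,v)\in\R^d\times V^c$.

\begin{lem}
\label{lem:balls}
There is a $c>0$ such that every unit ball in $Q$ has $|\nu|$-measure at
least~$c$.
\end{lem}

\begin{proof}
The functions $p_s,q_u$ can be defined on any central leaf, with any base point
$w$ in place of~$x$. By~(\ref{eqn:dq}), their differentials depend
continuously on the base point as well. Given $w_0\in\R^d$, choose $2m$ of
these functions, and a $2m$-dimensional subspace $P_0\subset V^c$, such that
$(p,q)\circ\Phi_{w_0}|_{P_0}$ has invertible differential at~$0$. Then there is
a small ball $D\subset P_0$ about $0$ such that, for all $w$ near~$w_0$, the
map $(p,q)\circ\Phi_w$ is injective on~$D$, and the density of
$\Phi_w^*\eta^m$ on $D$ is bounded away from zero. By periodicity, finitely
many such choices serve for all $w\in\R^d$.

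For $w\in W$, the functions with base point $w$ again factor through~$\pi$, so
$\pi\circ\Phi_w$ is injective on~$D$, and its image has measure bounded below
independently of~$w$. If the balls $D$ were chosen small enough, this image
lies in the unit ball about~$\pi(w)$, since $h$ is uniformly continuous.
\end{proof}

What remains is a comparison of volume and boundary area, of the kind familiar
from Plante's work on foliations~\cite{plan75}.

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Choose a complement $P$ to $F\cap V^c$ in~$V^c$, and identify $Q$ with $P$ as a
normed vector space. Put $\Phi=\Phi_x|_P$. Since $h-\mathrm{id}$ is bounded,
the map $\pi\circ\Phi\co P\to Q$ lies within a finite distance $b$ of the
identity. So it is proper and of degree~$\pm1$. It is also of class $C^1$ for
the structure on $Q$ from Proposition~\ref{prop:quotient}.

Write $B_R$ for the open ball of radius $R$ about the origin. The preimage of
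$B_{R-b}$ under $\pi\circ\Phi$ contains $B_{R-2b}$ and is contained in~$B_R$.
The integral of $\Phi^*\eta^m=(\pi\circ\Phi)^*\nu$ over this preimage equals
$\pm|\nu|(B_{R-b})$. As $\Phi^*\eta^m$ is bounded, Lemma~\ref{lem:balls} gives
\[ \Bigl|\int_{B_R}\Phi^*\eta^m\Bigr|\geq|\nu|(B_{R-b})-CR^{2m-1}
\geq c'R^{2m}\]
for some $c'>0$ and all large~$R$. On the other hand, $\tau$ is bounded,
because it is defined on the torus. Hence
\[ \Bigl|\int_{B_R}\Phi^*\eta^m\Bigr|=
\Bigl|\int_{\partial B_R}\Phi^*(\tau\wedge\eta^{m-1})\Bigr|\leq CR^{2m-1}.\]
This contradiction shows that $\eta=0$.
\end{proof}

\section{A symplectic version of Journ\'e's lemma}
\label{section:journe}
Journ\'e's lemma~\cite{jour88} says that a function is smooth if it is
uniformly smooth along the leaves of two transverse foliations with uniformly
smooth leaves. For a symplectomorphism and Lagrangian foliations, no
smoothness along the leaves has to be assumed. It suffices that leaves are
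sent to leaves.

\begin{defn}
A continuous foliation has \emph{uniformly smooth leaves} if its leaves are
smooth, their tangent spaces form a continuous distribution, and locally the
plaques are graphs of maps whose derivatives of any given order are bounded
independently of the plaque.
\end{defn}

\begin{thm}
\label{thm:journe}
For $i=0,1$, let $(M_i,\omega_i)$ be a symplectic manifold with two transverse
Lagrangian foliations $\mathcal{H}_i,\mathcal{V}_i$ having uniformly smooth
leaves. Let $\phi\co M_0\to M_1$ be a $C^1$-diffeomorphism with
$\phi^*\omega_1=\omega_0$ that maps $\mathcal{H}_0$ to $\mathcal{H}_1$ and
$\mathcal{V}_0$ to~$\mathcal{V}_1$. Then $\phi$ is smooth.
\end{thm}

Fix an integer $k\geq 2$ and a point of~$M_0$, where $\dim M_0=2n$. We shall
show that $\phi$ is of class $C^{k-1}$ near this point. In this section $|\cdot|$
is the maximum norm, and the constants~$C$, including those implicit in
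$O(\cdot)$, depend only on $n$ and~$k$.

Choose Darboux coordinates $z=(a,b)\in\R^n\times\R^n$, with
$\omega=\sum\rmd a_i\wedge\rmd b_i$, about the point and its image, such that
$D\phi(0)=\mathrm{id}$ and the leaves of $\mathcal{H}_i$ and $\mathcal{V}_i$
through $0$ are tangent to $\{b=0\}$ and $\{a=0\}$, respectively. If we
magnify both charts by the same factor, $\phi$ remains symplectic. So for any
prescribed $\delta>0$ we may assume that on the cube $\{|z|\leq 100\}$:
\begin{itemize}
\item[-] $\phi$ is $\delta$-close to the identity in the $C^1$-norm;
\item[-] the plaques of $\mathcal{H}_i$ are graphs over the $a$-plane, and
those of $\mathcal{V}_i$ over the $b$-plane, of maps whose derivatives of
orders $1,\ldots,k+2$ are bounded by~$\delta$.
\end{itemize}

We describe $\phi$ by its Poincar\'e generating function. The linear
isomorphism
\[ \kappa\co\R^{2n}\times\R^{2n}\longrightarrow T^*\R^{2n},\;\;\;
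(z,z')\longmapsto\Bigl(\frac{z+z'}{2},\,\omega(z'-z,\,\cdot\,)\Bigr)\]
pulls back the differential of the Liouville form to $(-\omega)\oplus\omega$.
Hence it sends the graph of $\phi$ to the graph of~$\rmd H$, where $H$ is a
$C^2$-function on $\{|z|\leq 50\}$ with $\|H\|_{C^2}\leq C\delta$. The images
of the plaques of $\mathcal{H}_0$ and $\mathcal{V}_0$ under
$z\mapsto(z+\phi(z))/2$ will be called \emph{horizontal} and \emph{vertical
sheets}. They are $C^1$-graphs of slope at most $C\delta$.

The next lemma says that $H$ is smooth along sheets, up to an error that is
quadratic in its distance from any small polynomial.

\begin{lem}
\label{lem:sheet}
There is a $c_0>0$, depending only on $n$ and~$k$, with the following property.
Let $\delta\leq c_0$, let $P$ be a polynomial of degree at most $k$ with
coefficients bounded by~$c_0$, and set $G=H-P$. For any horizontal sheet $N$
meeting $\{|z|\leq 2\}$ there is a smooth function $g$ on $\{|a|\leq 2\}$ with
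$|D^{k+1}g|\leq C$ and
\[ |G(z)-g(a)|\leq C\,|\rmd G(z)|^2\;\;\;
\text{for $z=(a,b)\in N$, $|a|\leq 2$.}\]
The same holds for vertical sheets, with $a$ and $b$ exchanged.
\end{lem}

\begin{proof}
Let $\ell$ be the plaque defining~$N$, and $\ell'$ the plaque of
$\mathcal{H}_1$ into which $\phi$ maps it. Write covectors as
$\alpha\,\rmd a+\beta\,\rmd b$, and consider the smooth Lagrangian submanifold
\[ \Lambda:=\bigl\{(z,\xi-\rmd P(z))\co(z,\xi)\in\kappa(\ell\times\ell')\bigr\}
\subset T^*\R^{2n}.\]
It is parametrised by the $a$-coordinates $a_1$ on $\ell$ and $a_2$
on~$\ell'$, which we restrict to $|a_i|\leq 10$. In these parameters,
\[ a=\frac{a_1+a_2}{2}\;\;\;\text{and}\;\;\;
\beta=a_2-a_1-\partial_bP(z).\]
For small $c_0$ this is a $C^{k+2}$-small perturbation of a linear
isomorphism. Thus $(a,\beta)$ are coordinates on~$\Lambda$, their range
includes $\{|a|,|\beta|\leq 3\}$, and there the functions $b$ and $\alpha$ have
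$C^{k+2}$-norm at most~$C$.

On $\Lambda$ we can write $\alpha\,\rmd a+\beta\,\rmd b=\rmd S(a,\beta)$.
Since $\partial_{\beta}S=\beta\cdot\partial_{\beta}b$, we have
\[ |S(a,\beta)-S(a,0)|\leq C|\beta|^2.\]
For $z\in N$ with $|a|\leq 2$, the point $(z,\rmd G(z))$ lies on~$\Lambda$,
in the coordinate range above. The Liouville form pulls back under this map to
$\rmd G|_N$. So, after adding a constant to~$S$, we have
$G(z)=S(a,\partial_bG(z))$ on this connected part of~$N$. Take $g(a)=S(a,0)$.
\end{proof}

We now interpolate on a grid of sheets, as Journ\'e does, in order to improve a
polynomial approximation of $H$ from one scale to the next.

\begin{proof}[Proof of Theorem~\ref{thm:journe}]
Let $\rho\leq 1/8$ and $r_0\leq 1$ be small positive numbers, to be specified,
and take $\delta\leq r_0$ so small that $|H|\leq r_0^{k+1/2}$. Fix $z_0$ with
$|z_0|\leq 1$, and let $K_r$ be the cube of radius $r$ about~$z_0$. Put
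$r_j=\rho^jr_0$. We claim that there are polynomials $P_0=0,P_1,P_2,\ldots$ of
degree at most $k$ with
\begin{equation}
\label{eqn:approx}
|H-P_j|\leq r_j^{k+1/2}\;\;\;\text{on $K_{r_j}$},
\end{equation}
and such that the coefficients of $P_{j+1}-P_j$ are bounded by
$C_1r_j^{1/2}$, where $C_1$ depends only on $n$ and~$k$.

Suppose $P_0,\ldots,P_j$ have been found. Write
\[ r=r_j,\;\;\; G=H-P_j,\;\;\; E=r^{k+1/2},\;\;\; \mu=r_0^{1/2}.\]
The coefficients of $P_j$ are bounded by $2C_1\mu$. Hence $|D^2G|\leq C\mu$
on~$K_r$, and Lemma~\ref{lem:sheet} applies if $r_0$ is small. For
$0<t\leq r/2$, Taylor's formula gives $|\rmd G|\leq C(E/t+\mu t)$ on $K_{r/2}$.
Since $k\geq 2$, we may take $t=\frac12(E/\mu)^{1/2}$, and we get
\[ |\rmd G|^2\leq C\mu E\;\;\;\text{on $K_{r/2}$}.\]
Now replace the function $g$ in the lemma by its Taylor polynomial of
degree~$k$ at the $a$-coordinate of~$z_0$. The resulting error is
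$O(r^{k+1})=O(\mu E)$. We conclude:
\begin{itemize}
\item[($*$)] Within $K_{r/2}$, the restriction of $G$ to a horizontal sheet
meeting $K_{r/4}$ differs by $O(\mu E)$ from a polynomial in $a$ of degree at
most~$k$. Likewise for vertical sheets and polynomials in~$b$.
\end{itemize}
These polynomials are $O(E)$ on a cube of radius $r/2$, so their derivatives
are $O(E/r)$ there.

For the moment, measure the coordinates $(a,b)$ from~$z_0$. Fix, once and for
all, points $c_1,\ldots,c_M$ in the cube of radius $1/8$ in~$\R^n$, and
polynomials $\lambda_1,\ldots,\lambda_M$ of degree at most~$k$, such that
$p=\sum_ip(c_i)\lambda_i$ for every polynomial $p$ on $\R^n$ of degree at
most~$k$. Let $N^i$ be the vertical sheet through $(rc_i,0)$, and $z_{il}$ its
intersection point with the horizontal sheet through $(0,rc_l)$.

Let $z=(a,b)\in K_{r/8}$. The horizontal sheet through $z$ meets $N^i$ in a
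point $z_i=(rc_i,b)+O(\delta r)$, and $z_{il}=(rc_i,rc_l)+O(\delta r)$. Using
($*$) first on that horizontal sheet and then on~$N^i$, we find
\[ G(z)=\sum_i\lambda_i(a/r)\,G(z_i)+O(\mu E),\;\;\;\;
G(z_i)=\sum_l\lambda_l(b/r)\,G(z_{il})+O(\mu E).\]
Thus $G=R+O(\mu E)$ on $K_{r/8}$, where
\[ R(a,b):=\sum_{i,l}G(z_{il})\,\lambda_i(a/r)\,\lambda_l(b/r).\]
Since $|G(z_{il})|\leq E$, the coefficients of $R$ in degree $q$ are
$O(Er^{-q})$. Let $P_{j+1}-P_j$ be the part of $R$ of degree at most~$k$. Its
coefficients are bounded by $C_1r^{1/2}$, with $C_1$ determined by the
$\lambda_i$ alone, and
\[ |H-P_{j+1}|\leq C(\rho^{k+1}+\mu)E\;\;\;\text{on $K_{\rho r}$}.\]
Choose $\rho$ with $C\rho^{1/2}\leq 1/2$, and then $r_0$ with
$C\mu\leq\rho^{k+1/2}/2$. The right-hand side is then at most
$(\rho r)^{k+1/2}$, which completes the induction.

By~(\ref{eqn:approx}), on every small cube of radius $r$ centred in
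$\{|z|\leq 1\}$ the function $H$ is approximated by a polynomial of degree at
most $k$ up to a fixed multiple of $r^{k+1/2}$. According to
Campanato~\cite{camp64}, a function with this property is of class $C^{k,1/2}$
in the interior of that set. Finally, the inverse of the midpoint map and its
composition with $\phi$ are linear expressions in $z$ and $\rmd H(z)$. Hence
$\phi$ is of class $C^{k-1}$ near~$0$.
\end{proof}

\section{Smooth conjugacies}
\label{section:conj}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
The stable and unstable foliations of a smooth Anosov diffeomorphism are
transverse, and they have uniformly smooth leaves by the stable manifold
theorem. An invariant symplectic form vanishes on both, so they are Lagrangian.
A conjugacy respects these foliations, and we can apply
Theorem~\ref{thm:journe}.
\end{proof}

In particular, the conjecture of Gogolev and Rodriguez Hertz is all that is
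missing for a global version of Corollary~\ref{cor:local}.

\begin{cor}
Let $f_0,f_1$ be smooth Anosov symplectomorphisms of a closed symplectic
manifold $(M,\omega)$. If $f_0$ is symplecto-rigid, as is the case for a
residual set of $f_0$ by \cite[Theorem~1.4]{grh26}, then every
$C^1$-diffeomorphism that conjugates $f_0$ to $f_1$ and preserves $[\omega]$ is
smooth.\qed
\end{cor}

When one of the two maps is linear, no condition on cohomology is needed.

\begin{cor}
Let $f$ be a smooth symplectomorphism of $(\T^{2n},\omega)$, and $L$ any
hyperbolic automorphism. Every $C^1$-diffeomorphism $\phi$ with
$\phi\circ L=f\circ\phi$ is smooth.
\end{cor}

\begin{proof}
The continuous form $\sigma=\phi^*\omega$ is $L$-invariant, and such a form has
constant coefficients, cf.~\cite[Appendix~A]{grh26}. Indeed, its Fourier
coefficients satisfy $\sigma_{L^{\mathsf T}k}=L^*\sigma_k$. For $k\neq 0$, the
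Riemann--Lebesgue lemma gives $(L^*)^j\sigma_k\to 0$ both for $j\to\infty$ and
for $j\to-\infty$, which forces $\sigma_k=0$. So $\sigma$ is a smooth
symplectic form preserved by~$L$, and Theorem~\ref{thm:smooth} applies.
\end{proof}

\begin{rem}
(1) Without a symplectic form, Kalinin, Sadovskaya and Wang~\cite{ksw} reach
this conclusion for conjugacies with H\"older derivative, under a weak
irreducibility condition on~$L$. By de la Llave's examples, some such condition
is necessary in their setting.

(2) The H\"older continuity of $\eta$ was essential in Lemma~\ref{lem:rank}
and Proposition~\ref{prop:diff}, where it outweighs the factors $\rme^{\eps n}$.
This is why the neighbourhood in Theorem~\ref{thm:forms} depends on~$\theta$. I
do not know whether a single neighbourhood works for all continuous forms.
\end{rem}

\end{document}
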